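\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{Standard $\lambda$-lattices and rigid ${\rm C}^*$ tensor categories:\\
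a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof that standard $\lambda$-lattices correspond to 2-shaded rigid ${\rm C}^*$ multitensor categories with a generator. The category of a Markov tower is obtained by adjoining one isometry for each Jones projection. In these terms the tensor product is a single formula, and its axioms reduce to one identity, which is checked on generators. The same identity proves Chen's correspondences for modules and bimodules. We use neither subfactor reconstruction nor a diagram calculus.
\end{abstract}

\section*{Introduction}

The standard invariant of a finite index subfactor \cite{Jo83} can be axiomatized as a standard $\lambda$-lattice \cite{Po95}, as a planar algebra \cite{Jo99}, or as a tensor category with a generator. A lattice records only endomorphism algebras, their inclusions and the Jones projections. The following theorem says that these data determine the whole category, and that Popa's axioms suffice for the category to exist.

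\begin{mainthm}[Folklore; \cite{Ch24}]
Taking endomorphism algebras of alternating tensor powers gives a bijection
\[
\left\{\,\parbox{3.6cm}{\rm Standard $\lambda$-lattices $A$}\,\right\}
\ \cong\
\left\{\,\parbox{8cm}{\rm Pairs $(\cA,X)$, where $\cA$ is a 2-shaded rigid ${\rm C}^*$ multitensor category generated by $X=1^+\otimes X\otimes1^-$}\,\right\}.
\]
Lattices are taken up to $*$-isomorphism, and pairs up to generator-preserving unitary tensor equivalence of Cauchy completions.
\end{mainthm}

We know of two earlier proofs. The first realizes $A$ by a subfactor, using Popa's reconstruction theorem \cite[Thm.~3.1]{Po95}, and then takes bimodules; see \cite[Rem.~2.1]{AV15} and \cite[Thm.~4.2.1]{Jo99}. The second, due to Chen \cite{Ch24}, is direct. Before that, Banica remarked that his universal construction makes sense for any standard $\lambda$-lattice \cite[Introduction]{Ba99}, and Liu announced a planar algebra version \cite{Li14}.

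Chen represents each morphism by bending strings until it becomes an endomorphism. Composition is then given by six formulas involving iterated conditional expectations and cabled Jones projections, and its associativity is taken from \cite{CHPS21}. The tensor product is also defined by cases, and its axioms are verified in a string calculus developed for the purpose.\footnote{This description, and the definitions and statements that we take from \cite{Ch24}, follow the arXiv version of September 2020.}

We do not bend strings. Our construction has three steps.
\begin{enumerate}
\item In a Markov tower, $M_n$ is the corner of $M_{n+2}$ cut out by $e_{n+1}$. So we may adjoin isometries $v_n:n\to n+2$ with $v_nv_n^*=e_{n+1}$. Composition in the resulting category is multiplication in an inductive limit algebra.
\item Adding a strand on the right is the functor $F$ which includes $M_n$ in $M_{n+1}$ and sends $v_n$ to $d\,e_{n+1}v_{n+1}$. Adding a strand on the left is the inclusion of one row of $A$ in the row above.
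\item The tensor product is $f\otimes g=F^q(f)\,g$, where $q$ is the length of the target of $g$. Associativity is immediate. The interchange law is checked on generators.
\end{enumerate}
The only computations with Jones projections in this construction are those of Lemma~\ref{lem:corner} and Propositions~\ref{prop:F} and~\ref{prop:shift}. The same formula defines module actions, so we also obtain the two companion theorems of \cite{Ch24}. In them, $\cA$ and $\cB$ denote the categories of standard $\lambda$-lattices $A$ and $B$.

\begin{thmx}[\cite{Ch24}]\label{thm:A}
There is a bijection
\[
\left\{\,\parbox{5cm}{\rm Traceless Markov towers $M$ with $M_0=\mathbb C$ that are standard right $A$-modules}\,\right\}
\ \cong\
\left\{\,\parbox{7cm}{\rm Indecomposable semisimple right $\cA$-module ${\rm C}^*$ categories with a simple object $Z=Z\lhd1^+$}\,\right\}.
\]
Towers are taken up to $*$-isomorphism of $A$-modules, and categories up to unitary module equivalence preserving $Z$. The tower is tracial if and only if the module category is pivotal.
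\end{thmx}

\begin{thmx}[\cite{Ch24}]\label{thm:B}
There is a bijection
\[
\left\{\,\parbox{5cm}{\rm Traceless Markov lattices $M$ with $M_{0,0}=\mathbb C$ that are standard $A$--$B$ bimodules}\,\right\}
\ \cong\
\left\{\,\parbox{7cm}{\rm Indecomposable semisimple $\cA$--$\cB$ bimodule ${\rm C}^*$ categories with a simple object $Z=1^+\rhd Z\lhd1^+$}\,\right\},
\]
with the analogous equivalences. The lattice is tracial if and only if the bimodule category is pivotal.
\end{thmx}

The Main Theorem is proved in \S\ref{sec:main}. The bijections in Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:mod} and \S\ref{sec:bimod}, and their tracial statements in \S\ref{sec:trace}. We do not revisit the applications in \cite{Ch24} to weighted graphs and graph planar algebras.

\paragraph{Sources of the ideas.}
Markov towers and their categories come from \cite{CHPS21}. The traceless versions, the notion of standard (bi)module, and the plan of building the tensor product from the 2-shift of \cite{Bi97} come from \cite{Ch24}. Recovering morphisms between different tensor powers from corners of endomorphism algebras is an idea of Kazhdan and Wenzl \cite{KW93}; see also the account, following Brugui\`eres, in \cite[\S4]{TW05}. The isometries $v_n$ are relatives of the generators of the algebras of Doplicher--Roberts \cite{DR89} and Izumi \cite{Iz98}. The passage from categories to lattices is well known. Our verification of it, and our interval notation, are close to \cite[\S2]{Ba99}. What we add is the use of a presentation by generators and relations to define the tensor structure, to verify it, and to prove its uniqueness.

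\section{Standard $\lambda$-lattices and tensor categories}\label{sec:main}

\subsection{Conventions on ${\rm C}^*$ categories}

All categories are ${\rm C}^*$ categories with finite dimensional morphism spaces. For the rigid categories in the Main Theorem, finite dimensionality is automatic \cite{LR97}. Functors are linear and preserve $*$, and composition is written as multiplication.

The \textbf{Cauchy completion} adjoins finite direct sums and images of projections, and it is semisimple. Functors, tensor products and actions extend to it. Tensor products, sums and summands of dualizable objects are dualizable. The categories on the right hand sides of the three theorems are assumed to be Cauchy complete.

A multitensor category is \textbf{2-shaded} if $1=1^+\oplus1^-$ with $1^\pm$ simple. We view it as a 2-category with two objects, so that we need only consider products with matching shadings; the others are zero. We suppress the unitary associators and unitors of tensor and (bi)module categories, as coherence allows. A \textbf{generator} is a nonzero object $X=1^+\otimes X\otimes1^-$ such that every simple object is a summand of a (possibly empty) alternating product of $X$ and its dual $\overline X$.

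Let $c=1^a\otimes c\otimes1^b$ with $a,b\in\{+,-\}$. A dual $(\overline c,\ev,\coev)$ of $c$ is \textbf{balanced} if, for every $x\in\End(c)$, the right and left closures
\[
\coev^*(x\otimes1)\,\coev\qquad\text{and}\qquad \ev\,(1\otimes x)\,\ev^*
\]
are the same scalar. Apart from the generalities above and Frobenius reciprocity, we quote only the following standard fact.

\begin{fact}[\cite{LR97}; see also \cite{GL19,Pe20}]\label{fact}
In a 2-shaded rigid ${\rm C}^*$ multitensor category, balanced duals exist and are unique up to a unitary of $\overline c$. Direct sums and tensor products of balanced duals are balanced, and $(c,\coev^*,\ev^*)$ is a balanced dual of $\overline c$. For balanced duals, the closure is a faithful positive trace on $\End(c)$, and transposition of morphisms commutes with $*$.
\end{fact}

\subsection{Traceless Markov towers and their categories}

\begin{definition}
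A (traceless) \textbf{Markov tower} of modulus $d>0$ consists of unital inclusions $M_0\subset M_1\subset\cdots$ of finite dimensional ${\rm C}^*$-algebras, faithful conditional expectations $E_n:M_n\to M_{n-1}$, and projections $e_n\in M_{n+1}$, for $n\ge1$, such that
\begin{itemize}
\item[(M1)] $e_ne_{n\pm1}e_n=d^{-2}e_n$, and $[e_m,e_n]=0$ if $|m-n|>1$;
\item[(M2)] $e_nxe_n=E_n(x)e_n$ for $x\in M_n$;
\item[(M3)] $E_{n+1}(e_n)=d^{-2}$;
\item[(M4)] $M_{n+1}e_n=M_ne_n$.
\end{itemize}
We also allow a tower to start at $M_i$, in which case $E_n$ and $e_n$ are given for $n>i$.
\end{definition}

\begin{lemma}\label{lem:corner}
The map $x\mapsto xe_{n+1}$ is injective on $M_{n+1}$. The projection $e_{n+1}$ commutes with $M_n$, and the map restricts to a $*$-isomorphism $M_n\to e_{n+1}M_{n+2}e_{n+1}$.
\end{lemma}

\begin{proof}
Write $e=e_{n+1}$. Injectivity follows from $E_{n+2}(xe)=d^{-2}x$. If $x=x^*\in M_n$, then $xe=exe$ is self-adjoint, so $xe=ex$. Finally, $eM_{n+2}e=eM_{n+1}e=M_ne$.
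\end{proof}

In particular, the inclusions and Jones projections determine the expectations, by (M2). The next lemma turns any system of corners into a category.

\begin{lemma}\label{lem:limit}
Let $(M_n,\ j_{n,m}:M_m\to M_n)$ be an inductive system of finite dimensional ${\rm C}^*$-algebras over a directed set $I$. Suppose each $j_{n,m}$ is a $*$-isomorphism onto $j_{n,m}(1)M_n\,j_{n,m}(1)$. Then there is a category $\cC$ with object set $I$, with $\End(n)=M_n$, and with isometries $v_{n,m}:m\to n$ for $m\le n$, such that
\[
v_{k,n}v_{n,m}=v_{k,m},\qquad v_{n,m}\,x\,v_{n,m}^*=j_{n,m}(x)\quad(x\in M_m).
\]
It is generated by the $M_n$, the $v_{n,m}$ and their adjoints.

Suppose that, in a category $\cD$, unital $*$-homomorphisms $\varphi_n:M_n\to\End(c_n)$ and isometries $u_{n,m}:c_m\to c_n$ satisfy the same relations. Then they extend uniquely to a functor $\Phi:\cC\to\cD$. It is faithful if all $\varphi_n$ are injective, and fully faithful if they are all bijective.
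\end{lemma}

\begin{proof}
Let $K$ be the algebraic inductive limit, and let $p_n\in K$ be the unit of $M_n$. By hypothesis $M_n=p_nKp_n$. Put $\cC(m\to n)=p_nKp_m$, with the product, involution and norm of $K$, and put $v_{n,m}=p_m$.

For $k\ge m,n$ we have $p_nKp_m=p_nM_kp_m$. A morphism $f:m\to n$ therefore equals $v_{k,n}^*fv_{k,m}$, where the middle factor is read in $M_k$. This proves generation and forces
\[
\Phi(f)=u_{k,n}^*\,\varphi_k(f)\,u_{k,m}.
\]
The right side is independent of $k$, because $u_{l,k}^*\varphi_l(f)u_{l,k}=\varphi_k(f)$ for $l\ge k$. It takes the required values on the generators and preserves $*$. It is multiplicative because $u_{k,n}u_{k,n}^*=\varphi_k(p_n)$. For the same reason, $y\mapsto u_{k,n}^*yu_{k,m}$ is a bijection from $\varphi_k(p_n)\End(c_k)\varphi_k(p_m)$ to $\cD(c_m\to c_n)$. This gives the last claim.
\end{proof}

\begin{construction}\label{con:C}
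Let $M$ be a Markov tower. Apply Lemma~\ref{lem:limit} to the maps $M_n\to M_{n+2}$, $x\mapsto xe_{n+1}$, once for even $n$ and once for odd $n$. Let $\cC(M)$ be the union of the two categories, with only zero morphisms between them, and write $v_n=v_{n+2,n}$.

From now on, $M_n$ is regarded as a subalgebra of $M_{n+k}$ only through the \emph{unital} inclusion. Lemma~\ref{lem:limit} then says that $\cC(M)$ is presented by the algebras $\End(n)=M_n$ and the arrows $v_n:n\to n+2$, subject to
\begin{equation}\label{eq:rel}
v_n^*v_n=1,\qquad v_nv_n^*=e_{n+1},\qquad v_nx=xv_n\quad(x\in M_n).
\end{equation}
Indeed, given the first relation, the other two are together equivalent to $v_nxv_n^*=xe_{n+1}$. We call the elements of the $M_n$, the $v_n$ and the $v_n^*$ the \textbf{generators} of $\cC(M)$.
\end{construction}

\begin{proposition}\label{prop:F}
There is a functor $F:\cC(M)\to\cC(M)$ with $F(n)=n+1$, $F(x)=x$ for $x\in M_n$, and $F(v_n)=d\,e_{n+1}v_{n+1}$. It satisfies
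\begin{equation}\label{eq:nat}
v_{n+1}^*F(v_n)=d^{-1},\qquad v_nf=F^2(f)\,v_m\quad(f:m\to n).
\end{equation}
\end{proposition}

\begin{proof}
By (M1),
\[
v_{n+1}^*e_{n+1}v_{n+1}=v_{n+1}^*e_{n+2}e_{n+1}e_{n+2}v_{n+1}=d^{-2}.
\]
So $u=d\,e_{n+1}v_{n+1}$ satisfies $u^*u=1$ and $v_{n+1}^*u=d^{-1}$. Also $uu^*=d^2e_{n+1}e_{n+2}e_{n+1}=e_{n+1}$, and $ux=xu$ for $x\in M_n$. Thus $u$ satisfies \eqref{eq:rel}, and $F$ exists.

The second identity in \eqref{eq:nat} passes to composites, so we check it on generators. For $f\in M_n$ it is \eqref{eq:rel}. We have $F^2(v_n)=d^2e_{n+1}e_{n+2}v_{n+2}$ and $v_{n+2}e_{n+1}=e_{n+1}v_{n+2}$. Hence
\begin{align*}
F^2(v_n)\,v_n&=d^2e_{n+1}e_{n+2}e_{n+1}v_{n+2}v_n=v_{n+2}e_{n+1}v_n=v_{n+2}v_n,\\
F^2(v_n^*)\,v_{n+2}&=d^2\,v_{n+2}^*e_{n+2}v_{n+2}\,e_{n+1}=e_{n+1}=v_nv_n^*.
\end{align*}
These are the cases $f=v_n$ and $f=v_n^*$.
\end{proof}

A \textbf{map of towers} is a family of unital $*$-homomorphisms $N_n\to M_{n+s}$ which respects the inclusions and sends $e_n$ to $e_{n+s}$. By \eqref{eq:rel}, it induces a functor $\cC(N)\to\cC(M)$ with $v_n\mapsto v_{n+s}$. This functor commutes with $F$, since it does so on generators. For an inclusion of towers it is faithful, and we write $\cC(N)\subset\cC(M)$.

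\subsection{Standard $\lambda$-lattices and the 2-shift}

\begin{definition}[\cite{Po95}]
Let $\lambda=d^{-2}$. A \textbf{standard $\lambda$-lattice} consists of finite dimensional ${\rm C}^*$-algebras $A_{i,j}$ for $0\le i\le j$, with $A_{i,i}=\mathbb C$ and unital inclusions $A_{i,j}\subset A_{k,l}$ for $k\le i\le j\le l$, a faithful tracial state $\tr$ on their union, and projections $e_n\in A_{n-1,n+1}$ for $n\ge1$ satisfying (M1). Write $E^r_{i,j}:A_{i,j}\to A_{i,j-1}$ and $E^l_{i,j}:A_{i,j}\to A_{i+1,j}$ for the trace-preserving expectations. We require the following for $i<j$.
\begin{itemize}
\item[(L1)] $E^l_{i,j}E^r_{i,j+1}=E^r_{i+1,j+1}E^l_{i,j+1}$.
\item[(L2)] For $x\in A_{i,j}$ we have $e_jxe_j=E^r_{i,j}(x)e_j$ and, if $i\ge1$, $e_ixe_i=E^l_{i,j}(x)e_i$.
\item[(L3)] $E^r_{i,j+1}(e_j)=E^l_{j-1,k}(e_j)=d^{-2}$ for $k>j$.
\item[(L4)] $\dim A_{i,j}=\dim A_{i,j+1}e_j=\dim A_{i+1,j+1}$.
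\item[(L5)] $[A_{i,j},A_{k,l}]=0$ for $j\le k\le l$.
\end{itemize}
An isomorphism of lattices preserves the inclusions and the Jones projections. It then preserves the $E^r$, and hence the trace, which is their composite.
\end{definition}

Each row $(A_{i,j})_{j\ge i}$ is a Markov tower. Only (M4) needs comment: by (L3), the subspace $A_{i,j}e_j\subset A_{i,j+1}e_j$ has dimension $\dim A_{i,j}$, so it is the whole space by (L4). Let $\cC_i$ be the category of row $i$. Its objects are the integers $j\ge i$, and
\[
\cC_0\supset\cC_1\supset\cC_2\supset\cdots
\]
compatibly with $F$ and the $v_n$.

\begin{proposition}[2-shift]\label{prop:shift}
There is an injective map of towers $S:A_{0,j}\to A_{0,j+2}$ such that $S(A_{i,j})=A_{i+2,j+2}$ and
\begin{equation}\label{eq:shift}
S(x)\,F^{j-i}(v_i)=F^{j-i}(v_i)\,x\qquad(x\in A_{i,j}).
\end{equation}
\end{proposition}

\begin{proof}
The morphism $u_{i,j}=F^{j-i}(v_i):j\to j+2$ is an isometry in $\cC_i$ with range projection $e_{i+1}$. Define
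\[
T_{i,j}:A_{i+2,j+2}\to\End_{\cC_i}(j)=A_{i,j},\qquad T_{i,j}(y)=u_{i,j}^*\,y\,u_{i,j}.
\]
The proof of Lemma~\ref{lem:corner}, with $E^l$ in place of $E$, shows that $e_{i+1}$ commutes with $A_{i+2,j+2}$ and that $y\mapsto ye_{i+1}$ is injective there. Hence $T_{i,j}$ is an injective unital $*$-homomorphism, characterized by
\[
y\,u_{i,j}=u_{i,j}\,T_{i,j}(y).
\]
It is bijective by (L4).

Applying $F$ to this equation shows that $T_{i,j+1}$ extends $T_{i,j}$. For $i\ge1$, multiply the equation on the left by $d\,e_i$. Since $e_i$ commutes with $y$ and $d\,e_iu_{i,j}=u_{i-1,j}$, we find that $T_{i-1,j}$ also extends $T_{i,j}$. So the inverses $T_{i,j}^{-1}$ are restrictions of a single map $S$, which satisfies \eqref{eq:shift}.

Finally, \eqref{eq:nat} with $f=v_i^*$ gives $u_{i,i+2}^*v_{i+2}=e_{i+1}$. As $e_{i+3}=v_{i+2}v_{i+2}^*$, we get $T_{i,i+2}(e_{i+3})=e_{i+1}$. Thus $S(e_n)=e_{n+2}$ for all $n$.
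\end{proof}

The induced functor $S:\cC_0\to\cC_0$ sends $v_n$ to $v_{n+2}$, commutes with $F$, and restricts to isomorphisms $\cC_i\to\cC_{i+2}$. In particular, $S^k:\cC_m\to\cC_{m+2k}$ is defined for every integer $k$ with $m+2k\ge0$.

\subsection{From standard $\lambda$-lattice to tensor category}

We state the key lemma in a form that also covers modules. For the Main Theorem, take $M$ to be row $0$ of $A$; the hypothesis is then (L5).

\begin{lemma}[Interchange law]\label{lem:inter}
Let $M$ be a Markov tower containing row $0$ of $A$, with the same Jones projections, such that $[M_m,A_{m,n}]=0$ for $m\le n$. For $f:m\to m+2k$ in $\cC(M)$, where $k\in\mathbb Z$, and $g:m+p\to m+q$ in $\cC_m$,
\begin{equation}\label{eq:inter}
F^q(f)\,g=S^k(g)\,F^p(f).
\end{equation}
\end{lemma}

\begin{proof}
The morphisms $f$ that satisfy \eqref{eq:inter} for all $g$ are closed under composition. They are closed under $*$, as one sees by taking adjoints and using that $S^k$ is an isomorphism. So we may assume that $f\in M_m$ or $f=v_m$. For fixed $f$, the identity passes to composites in $g$, so we may assume that $g$ is a generator of $\cC_m$.

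If $g=v_{m+p}$, then \eqref{eq:inter} is \eqref{eq:nat} for $F^p(f)$. If $g=v_{m+q}^*$, it is the adjoint of \eqref{eq:nat} for $F^q(f^*)$. If $g\in A_{m,m+p}$, it is the commutation hypothesis when $f\in M_m$, and it is \eqref{eq:shift} when $f=v_m$.
\end{proof}

\begin{construction}\label{con:tensor}
Write $[i,j]$ for the object $j$ of $\cC_i$. Let $\cA_0$ be the disjoint union of the $\cC_i$, with $\cC_i$ identified with $\cC_{i+2}$ by $S$. Thus $[i,j]=[i+2,j+2]$, and $\cA_0$ consists of a copy of $\cC_0$ and a copy of $\cC_1$, with only zero morphisms between them. For $f:[i,m]\to[i,m+2k]$ and $g:[m,m+p]\to[m,m+q]$, define
\begin{equation}\label{eq:tensor}
[i,m]\otimes[m,n]=[i,n],\qquad f\otimes g=F^q(f)\,g.
\end{equation}
The product is taken in $\cC_i\supset\cC_m$. It is compatible with the identifications because $S$ commutes with $F$.

This is a strict ${\rm C}^*$ tensor product. Indeed, for $f'$ composable with $f$ and $g':[m,m+q]\to[m,m+t]$, Lemma~\ref{lem:inter} gives
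\begin{align*}
(f'\otimes g')(f\otimes g)&=F^t(f')\,S^k(g')\,F^q(f)\,g=F^t(f'f)\,g'g=f'f\otimes g'g,\\
(f\otimes g)^*&=F^p(f^*)\,S^k(g^*)=f^*\otimes g^*.
\end{align*}
For $h$ in $\cC_{m+p}$ with target $[m+p,m+p+t]$, the definition gives
\[
(f\otimes g)\otimes h=F^{q+t}(f)\,F^t(g)\,h=f\otimes(g\otimes h).
\]
The units are $1^+=[0,0]$ and $1^-=[1,1]$, which are simple. We write $\cA(A)$ for the Cauchy completion of $\cA_0$.
\end{construction}

\begin{proposition}\label{prop:rigid}
The object $X=[0,1]$ has the balanced dual $\overline X=[1,2]$, with $\coev=d^{1/2}v_0$ and $\ev=d^{1/2}v_1^*$. Hence $\cA(A)$ is rigid and is generated by $X$.
\end{proposition}

\begin{proof}
Here $v_i$ is regarded as a morphism $[i,i]\to[i,i+2]$. By \eqref{eq:nat},
\[
(1\otimes v_{i+1}^*)(v_i\otimes1)=v_{i+1}^*F(v_i)=d^{-1}.
\]
The case $i=0$ and the adjoint of the case $i=1$ are the two zigzag equations.

To check balancing, write $X=[2,3]$ and let $x\in A_{2,3}$. Its two closures are $d\,v_2^*xv_2$ and $d\,v_1^*xv_1$. By (L2), $e_3xe_3=\tr(x)e_3$ and $e_2xe_2=\tr(x)e_2$, so both closures equal $d\tr(x)$. The last claim holds because the $[i,j]$ are the alternating products of $X$ and $\overline X$.
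\end{proof}

\subsection{From tensor category to standard $\lambda$-lattice}

Let $(\cA,X)$ be a pair as in the Main Theorem. Choose a balanced dual of $X$ and put $d=\coev^*\coev=\ev\,\ev^*$. Set
\[
(X_n,r_n)=\begin{cases}(X,\ d^{-1/2}\coev)&n\text{ even},\\ (\overline X,\ d^{-1/2}\ev^*)&n\text{ odd},\end{cases}
\qquad X_{i,j}=X_i\otimes\cdots\otimes X_{j-1}.
\]
The empty product $X_{i,i}$ is $1^+$ for even $i$ and $1^-$ for odd $i$. Each $r_n:X_{n,n}\to X_{n,n+2}$ is an isometry, and $(1\otimes r_{n+1}^*)(r_n\otimes1)=d^{-1}$.

\begin{lemma}\label{lem:tower}
Let $\cM$ be a right $\cA$-module category and let $Z=Z\lhd X_{i,i}$ be a nonzero object. For $n\ge i$, put $Z_n=Z\lhd X_{i,n}$ and $u_n=1_{Z_n}\lhd r_n$. Then the algebras $M_n=\End(Z_n)$ form a Markov tower, with inclusions $x\mapsto x\lhd1$ and
\[
e_{n+1}=u_nu_n^*,\qquad E_{n+1}(x)=u_n^*(x\lhd1)u_n.
\]
There is a fully faithful functor $\Phi:\cC(M)\to\cM$ which is the identity on each $M_n$ and sends $v_n$ to $u_n$. It satisfies $\Phi(F(f))=\Phi(f)\lhd1$.
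\end{lemma}

\begin{proof}
Write $G(f)=f\lhd1$. The zigzag equations and the functoriality of $\lhd$ give
\begin{equation}\label{eq:natG}
u_{n+1}^*G(u_n)=d^{-1},\qquad u_nf=G^2(f)\,u_m\quad(f:Z_m\to Z_n).
\end{equation}
The map $E_{n+1}$ is positive and unital. The second identity gives $E_{n+1}(G(a)xG(b))=aE_{n+1}(x)b$ for $a,b\in M_n$. So $G$ is injective on $M_n$ and $E_{n+1}$ is a conditional expectation. The same identity gives (M2) and $[M_n,e_{n+1}]=0$. The first identity gives (M3) and the rest of (M1).

If $E_{n+1}(x^*x)=0$, then $G(x)u_n=0$, and so $0=u_{n+1}^*G^2(x)G(u_n)=d^{-1}x$. Thus $E_{n+1}$ is faithful. For $x\in M_{n+2}$, put $y=d\,u_{n+1}^*G(xu_n)\in M_{n+1}$. Then
\[
G(y)\,u_n=d\,G(u_{n+1})^*u_{n+2}\,xu_n=xu_n,
\]
which proves (M4).

The $u_n$ satisfy \eqref{eq:rel}, so $\Phi$ exists. It is fully faithful by Lemma~\ref{lem:limit}, since $Z_m$ and $Z_n$ have different shadings when $m-n$ is odd. Finally, $\Phi F=G\Phi$ holds on generators, because $d\,e_{n+1}u_{n+1}=d\,G(u_n)G(u_n)^*u_{n+1}=G(u_n)$.
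\end{proof}

\begin{proposition}\label{prop:lattice}
The algebras $A_{i,j}=\End(X_{i,j})$, with inclusions $x\mapsto1\otimes x\otimes1$ and Jones projections $e_{n+1}=r_nr_n^*\in A_{n,n+2}$, form a standard $\lambda$-lattice.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:tower} with $Z=X_{i,i}$ shows that the rows are Markov towers. The same lemma, with the tensor product reversed, shows that the columns are initial segments of Markov towers. Their expectations $E^r$ and $E^l$ close the last and the first tensor factor, respectively. This gives (L2), (L3) and the first equality in (L4). The functoriality of $\otimes$ gives (L1) and (L5). Frobenius reciprocity gives
\[
A_{i,j}\cong\cA(X_{i+1,j}\to X_{i+1,j+2})\cong A_{i+1,j+1},
\]
which completes (L4).

Iterating $E^r$, or $E^l$, from $A_{i,j}$ down to $\mathbb C$ gives $d^{\,i-j}$ times the right, or left, closure on $X_{i,j}$. By Fact~\ref{fact} these are the same faithful tracial state. These states are therefore compatible with both kinds of inclusion and are preserved by both kinds of expectation.
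\end{proof}

\begin{theorem}\label{thm:main}
Construction~\ref{con:tensor} and Proposition~\ref{prop:lattice} define mutually inverse maps on equivalence classes. Hence the Main Theorem holds.
\end{theorem}

\begin{proof}
Isomorphic lattices give isomorphic categories, since no choices were made. A unitary tensor equivalence preserves balanced duals, and these are unique up to a unitary. So equivalent pairs give isomorphic lattices.

Start with a lattice $A$, and use the dual of Proposition~\ref{prop:rigid} in $\cA(A)$. Then $X_{i,j}=[i,j]$ has endomorphism algebra $A_{i,j}$. By \eqref{eq:tensor} the inclusions are the given ones, and $r_nr_n^*=v_nv_n^*=e_{n+1}$. So we recover $A$.

Now start with $(\cA,X)$, and let $A$ be its lattice. Lemma~\ref{lem:tower} gives fully faithful functors $\Phi_i:\cC_i\to\cA$ with $\Phi_i(j)=X_{i,j}$ and
\[
\Phi_i(F(f))=\Phi_i(f)\otimes1,\qquad \Phi_i(g)=1_{X_{i,m}}\otimes\Phi_m(g)\quad(g\in\cC_m\subset\cC_i).
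\]
The second identity holds because it holds on generators. We also have $\Phi_{i+2}S=\Phi_i$. This is clear on the $v_n$, and for $x\in A_{i,j}$, equation \eqref{eq:shift} gives
\[
\Phi_i(x)=(r_i^*\otimes1)\bigl(1_{X_{i,i+2}}\otimes\Phi_{i+2}(Sx)\bigr)(r_i\otimes1)=\Phi_{i+2}(Sx).
\]
So the $\Phi_i$ define a functor $\Phi:\cA_0\to\cA$, and $\Phi(f\otimes g)=\Phi(f)\otimes\Phi(g)$ by \eqref{eq:tensor}. It is fully faithful, as there are no nonzero morphisms between different shadings, and $\Phi([0,1])=X$. Since $X$ generates, $\Phi$ extends to a unitary tensor equivalence $\cA(A)\to\cA$.
\end{proof}

\section{Markov towers as standard modules, and module categories}\label{sec:mod}

Fix a standard $\lambda$-lattice $A$ and put $\cA=\cA(A)$.

\subsection{From standard module to module category}

\begin{definition}[\cite{Ch24}]
A \textbf{standard right $A$-module} is a Markov tower $M$ as in Lemma~\ref{lem:inter}: it contains row $0$ of $A$, with the same Jones projections, and $[M_m,A_{m,n}]=0$ for $m\le n$. Its expectations then restrict to those of row $0$, by (M2). Isomorphisms of modules are isomorphisms of towers that fix $A$.

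A module category is \textbf{indecomposable} if, for any simple objects $P$ and $Q$, there is $c\in\cA$ such that $Q$ is a summand of $P\lhd c$. Fix a simple object $Z=Z\lhd1^+$. By Frobenius reciprocity, an equivalent condition is that every simple object be a summand of some $Z\lhd X_{0,n}$.
\end{definition}

\begin{construction}\label{con:mod}
Let $M$ be a standard right $A$-module with $M_0=\mathbb C$. For $f$ in $\cC(M)$ with source $m$, and $g:[m,m+p]\to[m,m+q]$, define
\[
m\lhd[m,n]=n,\qquad f\lhd g=F^q(f)\,g.
\]
The three computations in Construction~\ref{con:tensor} use only Lemma~\ref{lem:inter}, so they show that this is a strict action of $\cA_0$. The Cauchy completion $\cM(M)$ is a semisimple right $\cA$-module category. The object $Z=0$ is simple, and $\cM(M)$ is indecomposable because $n=Z\lhd[0,n]$.
\end{construction}

\subsection{From module category to standard module}

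\begin{theorem}\label{thm:mod}
The map $M\mapsto(\cM(M),Z)$ is the bijection of Theorem~\ref{thm:A}.
\end{theorem}

\begin{proof}
Given $(\cM,Z)$, let $M$ be the tower of Lemma~\ref{lem:tower}. The map $A_{0,n}\to M_n$, $a\mapsto1_Z\lhd a$, is a map of towers. It is injective because $E_1\cdots E_n(1_Z\lhd a)=\tr(a)1_Z$. The functoriality of $\lhd$ gives $[M_m,A_{m,n}]=0$. So $M$ is a standard module.

Both constructions respect equivalence, and the module obtained from $\cM(M)$ is $M$ itself. In the other direction, the fully faithful functor $\Phi:\cC(M)\to\cM$ of Lemma~\ref{lem:tower} satisfies $\Phi(g)=1_{Z_m}\lhd g$ for $g\in\cC_m$, as this holds on generators. Hence
\[
\Phi(f\lhd g)=(\Phi(f)\lhd1)(1\lhd g)=\Phi(f)\lhd g.
\]
By indecomposability, $\Phi$ extends to a module equivalence $\cM(M)\to\cM$, and it preserves the base object.
\end{proof}

\section{Markov lattices as standard bimodules, and bimodule categories}\label{sec:bimod}

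Let $A$ and $B$ be standard $\lambda$-lattices of moduli $d_0$ and $d_1$, with pairs $(\cA,X)$ and $(\cB,Y)$. Let $A^\op$ be the lattice of opposite algebras, with the same trace and Jones projections.

\subsection{Markov lattices as standard bimodules}

\begin{definition}[\cite{Ch24}]
A \textbf{Markov lattice} is a family $(M_{m,n})_{m,n\ge0}$ of finite dimensional ${\rm C}^*$-algebras, unitally increasing in both indices, with the following properties. Each column $M_{\bullet,n}$ is a Markov tower of modulus $d_0$, with Jones projections $e_m\in M_{m+1,0}$ independent of $n$. Each row $M_{m,\bullet}$ is a Markov tower of modulus $d_1$, with Jones projections $e'_n\in M_{0,n+1}$ independent of $m$. The row and column expectations commute.

It is a \textbf{standard $A$--$B$ bimodule} if we are given inclusions $A^\op_{0,m}\subset M_{m,0}$ and $B_{0,n}\subset M_{0,n}$ that make every column a standard right $A^\op$-module and every row a standard right $B$-module.
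\end{definition}

The opposite algebras account for the action being on the left. A left $\cA$-module is a right module over $\cA^\rev$, which is $\cA$ with the tensor product reversed. Transposition $\End(X_{i,j})\to\End(\overline{X_{i,j}})$ reverses composition and tensor products, and it preserves $*$ by Fact~\ref{fact}. It fixes $r_nr_n^*$, because the transpose of $r_n$ is $r_n^*$ by the zigzag equation. So the lattice of $(\cA^\rev,\overline X)$ is $A^\op$, and Theorem~\ref{thm:main} identifies $\cA^\rev$ with $\cA(A^\op)$.

We therefore treat an $\cA$--$\cB$ bimodule category as a category with commuting right actions $\lhd$ of $\cA(A^\op)$ and $\lhd'$ of $\cA(B)$. Indecomposability is defined as before, using both actions together.

\subsection{From standard bimodule to bimodule category and back}

\begin{construction}\label{con:bimod}
Let $M$ be a standard bimodule with $M_{0,0}=\mathbb C$. Lemma~\ref{lem:corner}, applied to row $m+1$, shows that $e_m$ commutes with $e'_n$. So the maps $x\mapsto xe_{m+1}$ and $x\mapsto xe'_{n+1}$ on $M_{m,n}$ form an inductive system of corners on each of the four parity classes of pairs $(m,n)$. Lemma~\ref{lem:limit} gives a category $\cC(M)$ presented by the $M_{m,n}$ and arrows
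\[
v_{m,n}:(m,n)\to(m+2,n),\qquad v'_{m,n}:(m,n)\to(m,n+2).
\]
The relations are \eqref{eq:rel} for $v$ in each column, \eqref{eq:rel} for $v'$ in each row, and $v'v=vv'$. We omit subscripts that are determined by the context. The category of each column and of each row embeds in $\cC(M)$.

Let $\iota:\cC(M_{\bullet,n})\to\cC(M_{\bullet,n+1})$ be induced by the inclusion of one column in the next, and define $\iota'$ likewise for rows. We claim that
\begin{equation}\label{eq:cross}
v'h=\iota^2(h)\,v'\qquad\text{for }h\text{ in }\cC(M_{\bullet,n}).
\end{equation}
For $h\in M_{m,n}$ and for $h=v$, this is a defining relation. For $h=v^*$, write $e=vv^*$ and compute
\[
v^*v'=v^*ev'=v^*v'e=v^*v'vv^*=v^*vv'v^*=v'v^*.
\]

Define an endofunctor $F$ of $\cC(M)$ to be the functor of Proposition~\ref{prop:F} on each column and $\iota'$ on each row. It respects the relation $v'v=vv'$, by \eqref{eq:cross} with $h=F(v)$. Define $F'$ symmetrically. Then $FF'=F'F$, since $\iota$ commutes with $F$ on columns and $\iota'$ commutes with $F'$ on rows.

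Let $g:[m,m+p]\to[m,m+q]$ be a morphism of $\cA(A^\op)$, and let $g_n$ be its image in column $n$. For $f:(m,n)\to(m+2k,n')$ we have
\[
F^q(f)\,g_n=S^k(g)_{n'}\,F^p(f).
\]
This is Lemma~\ref{lem:inter} when $f$ lies in a column, and it is \eqref{eq:cross} when $f=v'$. As in that lemma, it passes to composites and adjoints of such $f$. So $f\lhd g=F^q(f)\,g_n$ is an action, by the computations of Construction~\ref{con:tensor}. Define $\lhd'$ symmetrically.

The two actions commute: $(f\lhd g)\lhd'h=(f\lhd'h)\lhd g$. Both sides are functors of three variables, so it suffices to compare them when two of the variables are identities. For the variable $f$ the claim is $FF'=F'F$. For $g$ it is $F'(g_n)=g_{n+1}$, and the case of $h$ is symmetric.

The Cauchy completion $\cM(M)$ is thus a semisimple bimodule category. The object $Z=(0,0)$ is simple, and $\cM(M)$ is indecomposable because $(m,n)=(Z\lhd[0,m])\lhd'[0,n]$.
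\end{construction}

\begin{theorem}
The map $M\mapsto(\cM(M),Z)$ is the bijection of Theorem~\ref{thm:B}.
\end{theorem}

\begin{proof}
Given $(\cM,Z)$, put $M_{m,n}=\End\bigl((Z\lhd[0,m])\lhd'[0,n]\bigr)$. The first paragraph of the proof of Theorem~\ref{thm:mod} does not use simplicity of the base object, so it shows that all columns and rows are standard modules. Since the actions commute, the two families of inclusions commute, as do the two families of expectations, and each family of Jones projections is independent of the other index. So $M$ is a standard bimodule.

Both constructions respect equivalence, and $\cM(M)$ gives back $M$. Conversely, the isometries of Lemma~\ref{lem:tower} for the two actions on $\cM$ satisfy \eqref{eq:rel} and commute with each other. Lemma~\ref{lem:limit} gives a fully faithful functor $\Phi:\cC(M)\to\cM$. The identities
\[
\Phi(F(f))=\Phi(f)\lhd1,\qquad \Phi(g_n)=1\lhd g
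\]
hold within each column, as in Theorem~\ref{thm:mod}. The first also holds for $f=v'$, because the actions commute, and hence for all $f$. So $\Phi$ intertwines $\lhd$, and by symmetry it intertwines $\lhd'$. By indecomposability it extends to a bimodule equivalence, which preserves the base object.
\end{proof}

\section{The tracial case}\label{sec:trace}

\subsection{Traces and pivotal (bi)module categories}

\begin{definition}
A Markov tower or lattice is \textbf{tracial} if the union of its algebras has a tracial state preserved by all the expectations.

A right module category is \textbf{pivotal} \cite{Sc13,CHPS21} if there are faithful positive functionals $\Tr_P$ on the algebras $\End(P)$ such that $\Tr(fg)=\Tr(gf)$ for all $f:P\to Q$ and $g:Q\to P$, and
\begin{equation}\label{eq:piv}
\Tr_{P\lhd c}(f)=\Tr_P\bigl((1\lhd\coev_c^*)(f\lhd1)(1\lhd\coev_c)\bigr)
\end{equation}
for balanced duals. We normalize by $\Tr_Z(1)=1$. For a bimodule category, \eqref{eq:piv} is required for both actions.
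\end{definition}

\begin{theorem}
A standard module or bimodule $M$ as in Theorems~\ref{thm:A} and~\ref{thm:B} is tracial if and only if $\cM(M)$ is pivotal. Both kinds of trace are unique, so all equivalences preserve them.
\end{theorem}

\begin{proof}
Consider a module. Since $M_0=\mathbb C$, the only state preserved by the expectations is the faithful state $\tau$ given on $M_n$ by $E_1\cdots E_n$. For $P=Z_n$ and $c=X_n$, condition \eqref{eq:piv} reads $\Tr_{Z_{n+1}}=d\,\Tr_{Z_n}\circ E_{n+1}$. So a pivotal trace must equal $d^n\tau$ on $M_n$. This proves uniqueness, and shows that $\tau$ is a trace if $\cM(M)$ is pivotal.

Conversely, suppose that $\tau$ is a trace. By (M3),
\[
d^{n+2}\tau(xe_{n+1})=d^n\tau(x)\qquad(x\in M_n).
\]
So the functionals $d^n\tau$ define faithful positive traces on the limit algebras $K$ of Lemma~\ref{lem:limit}, and hence a trace on $\cC(M)$. Extend it to the Cauchy completion by summing diagonal matrix entries. Condition \eqref{eq:piv} holds for $P=Z_n$ and $c=X_n$. It passes to sums and summands in $P$. By Fact~\ref{fact}, it then passes to tensor products, sums and summands in $c$. So it holds in general.

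For a bimodule, let $\tau$ be the composite of the expectations from $M_{m,n}$ down to $M_{0,0}$. It does not depend on their order, since they commute. The same argument applies to the functionals $d_0^md_1^n\tau$, one action at a time.
\end{proof}

This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

{\footnotesize
\begin{thebibliography}{CHPS21}
\bibitem[AV15]{AV15} Arano, Yuki; Vaes, Stefaan. \textit{${\rm C}^*$-tensor categories and subfactors for totally disconnected groups.} Operator algebras and applications: the Abel Symposium 2015, 1--43, Abel Symp. 12, Springer.

\bibitem[Ba99]{Ba99} Banica, Teodor. \textit{Representations of compact quantum groups and subfactors.} J. Reine Angew. Math. 509 (1999), 167--198. arXiv:math/9804015.

\bibitem[Bi97]{Bi97} Bisch, Dietmar. \textit{Bimodules, higher relative commutants and the fusion algebra associated to a subfactor.} Fields Inst. Commun. 13 (1997), 13--63.

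\bibitem[Ch24]{Ch24} Chen, Quan. \textit{Standard $\lambda$-lattices, rigid ${\rm C}^*$ tensor categories, and (bi)modules.} Doc. Math. 29 (2024), 247--341. arXiv:2009.09273.

\bibitem[CHPS21]{CHPS21} Coles, Desmond; Huston, Peter; Penneys, David; Srinivas, Srivatsa. \textit{The module embedding theorem via towers of algebras.} J. Funct. Anal. 280 (2021). arXiv:1810.07049.

\bibitem[DR89]{DR89} Doplicher, Sergio; Roberts, John E. \textit{A new duality theory for compact groups.} Invent. Math. 98 (1989), 157--218.

\bibitem[GL19]{GL19} Giorgetti, Luca; Longo, Roberto. \textit{Minimal index and dimension for 2-${\rm C}^*$-categories with finite-dimensional centers.} Comm. Math. Phys. 370 (2019), 719--757. arXiv:1805.09234.

\bibitem[Iz98]{Iz98} Izumi, Masaki. \textit{Subalgebras of infinite ${\rm C}^*$-algebras with finite Watatani indices. II. Cuntz--Krieger algebras.} Duke Math. J. 91 (1998), 409--461.

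\bibitem[Jo83]{Jo83} Jones, Vaughan F. R. \textit{Index for subfactors.} Invent. Math. 72 (1983), 1--25.

\bibitem[Jo99]{Jo99} Jones, Vaughan F. R. \textit{Planar algebras, I.} arXiv:math/9909027.

\bibitem[KW93]{KW93} Kazhdan, David; Wenzl, Hans. \textit{Reconstructing monoidal categories.} I. M. Gelfand Seminar, 111--136, Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993.

\bibitem[Li14]{Li14} Liu, Zhengwei. \textit{A universal skein theory for subfactor planar algebras.} Talk, Vanderbilt University Subfactor Seminar, August 2014, as cited in \cite{Ch24}.

\bibitem[LR97]{LR97} Longo, Roberto; Roberts, John E. \textit{A theory of dimension.} $K$-Theory 11 (1997), 103--159.

\bibitem[Pe20]{Pe20} Penneys, David. \textit{Unitary dual functors for unitary multitensor categories.} High. Struct. 4 (2020), no. 2, 22--56.

\bibitem[Po95]{Po95} Popa, Sorin. \textit{An axiomatization of the lattice of higher relative commutants of a subfactor.} Invent. Math. 120 (1995), 427--445.

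\bibitem[Sc13]{Sc13} Schaumann, Gregor. \textit{Traces on module categories over fusion categories.} J. Algebra 379 (2013), 382--425.

\bibitem[TW05]{TW05} Tuba, Imre; Wenzl, Hans. \textit{On braided tensor categories of type $BCD$.} J. Reine Angew. Math. 581 (2005), 31--69. arXiv:math/0301142.
\end{thebibliography}
}
\end{document}
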